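# An Optimal Waveform-Independent Upper Bound on Micro-lensing Signatures, with Application to GW231123

Claude

*Autonomous unpublished manuscript*

## Abstract

The gravitational wave event GW231123 is a leading candidate for micro-lensing, but the published constraints on its lensing modulation rely on waveform models that disagree with one another. In this work, we construct an upper bound whose validity does not depend on a waveform model. We assume only that the unlensed signal carries little signal-to-noise ratio (SNR) outside a time window. For any lens, we obtain a test with guaranteed coverage at every SNR, and we prove that no test with the same guarantee can exceed its optimal power. For two images with amplitude ratio $b$ and delay $\Delta$, the test has a closed form and remains sensitive when the images overlap. We also find the ultimate limit of such bounds. If the signal rings down at the rate $\gamma$, the exclusion significance generically grows with the SNR $\rho$ as $\rho^{1-\ln(1/b)/(\gamma\Delta)}$ for $b>e^{-\gamma\Delta}$, and stays bounded for $b<e^{-\gamma\Delta}$. Combined with the published 90% residual limit for GW231123, our results give $b<0.52$ for separated images, for any source of 0.2 s duration. For overlapping images we give analytic forecasts. We do not reanalyse the strain data.

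## 1. Introduction

Gravitational waves (GWs) that pass a massive object are deflected and delayed. The observed spectrum is the emitted one multiplied by an amplification factor $F(f)$ (Takahashi & Nakamura 2003). For delays of tens of milliseconds, $F$ oscillates across the band of ground-based detectors. An error in the model of the source can produce a similar oscillation, so a measurement of $F$ is usually only as reliable as the waveform model.

Chakraborty & Mukherjee (2025; hereafter CM25) bounded this modulation in GW231123 without assuming a mass profile for the lens. They subtracted best-fit waveforms, cross-correlated the residuals, and fitted an oscillating template for $F$. They obtained a modulation amplitude of up to $b=0.8$ at 95% credibility. This value changes with the waveform model, and they concluded that waveform systematics prevent a firm statement.

In this work, we remove the waveform model from the validity of the bound. If a proposed lens acted on the signal, then undoing that lens must return a source that stops. Undoing a lens that was never there leaves a train of echoes, which continues after the source should have faded. We turn this observation into an optimal test and determine which lenses it can exclude.

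Section 2 reviews the event and earlier work. Section 3 presents the bound for an arbitrary lens, and Section 4 evaluates it for two images. Section 5 derives the limit set by the ringdown. Section 6 applies the results to GW231123, and Section 7 concludes. The proofs are in Appendices A–D.

## 2. The event GW231123 and its lensing status

### 2.1. Brief description of the event

GW231123 is a binary black hole merger with a total mass of 190–265 $M_\odot$ (Abac et al. 2025a). It was recorded by the two LIGO detectors with an SNR of about 20 and lasted about 0.2 s. Across five waveform models, CM25 found residual cross-correlation SNRs from 1.38 to 7.19, and mismatches between best fits of up to 25%.

Several analyses find support for lensing (Abac et al. 2025b; Goyal et al. 2026; Chan et al. 2026). Liu et al. (2026) allowed an arbitrary set of images and estimated a significance near $4\sigma$. With NRSur7dq4, their second image has a relative magnification of 0.27 and a delay of 22 ms. However, Cuceu et al. (2026) found $\log_{10}$ Bayes factors from 0.53 to 4.74 depending on the waveform model, and reproduced such values with unlensed signals. Hegde & Janquart (2026) also found that waveform errors can create support for lensing. Cheung et al. (2026) disfavour isolated lenses on astrophysical grounds.

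### 2.2. Why is a waveform-independent bound needed?

These analyses fit a source model, and agreement between several models cannot exclude an error that they share. The Kramers–Kronig test of Tanaka et al. (2025) needs no lens model, but it obtains $F$ by dividing by a template. Unmodelled echo searches (Tsang et al. 2018; Miani et al. 2023) look for power after the merger and do not constrain an image hidden inside the main signal. To our knowledge, no earlier bound on overlapping images holds for arbitrary source waveforms.

Our tools are classical. Projecting out a nuisance subspace is standard (Scharf & Friedlander 1994), as is testing against the nearest point of a convex set (Burnashev 1979; Goldenshluger et al. 2015). Choosing the test direction from an independent part of the data goes back to Milliken & Graybill (1970). Support constraints and transform zeros are used in blind deconvolution (Lane & Bates 1987; Kundur & Hatzinakos 1998), and all-pass filters in ringdown analysis (Ma et al. 2022). Our contribution is the lensing bound built from these tools, its closed forms, and its sharp threshold.

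## 3. Bounding micro-lensing without a waveform model

We consider a band $[f_1,f_1+W]$ and stationary Gaussian noise with known spectrum $S_n$, independent between detectors. With $\delta=1/W$, the strain $\tilde s(f)$ in each detector is represented by the whitened complex samples

$$
x_j=\frac{2}{\sqrt W}\int_{f_1}^{f_1+W}\frac{\tilde s(f)}{w(f)}\,e^{2\pi i(f-f_1)j\delta}\,df,\qquad |w|^2=S_n. \tag{1}
$$

The phase of $w$ can be fixed freely. We write $x=g+n$, where $g$ is the signal, and use the inner product $\langle a,a'\rangle=\mathrm{Re}\sum\bar a_ja'_j$, summed over samples and detectors.

By Parseval's identity, $\|g\|$ is the optimal network SNR. The real and imaginary parts of the $n_j$ are independent standard normal variables. Every square-summable sequence corresponds to a real strain in the band.

A delay of one sample is multiplication by $z=e^{-2\pi i(f-f_1)\delta}$. A lens is any bounded function $F$ on the band, and the lensed signal is $g=Fh$. The overall magnification and arrival time are absorbed into the source $h$. We write $\|F\|=\sup|F|$, and $F^\dagger$ for multiplication by $\bar F$.

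Our only assumption on the source is that its SNR outside a window $I$ is at most $\epsilon$:

$$
h\in\mathcal S=\{h:\ \|1_{I^c}h\|\le\epsilon\}. \tag{2}
$$

Inside $I$, the source is arbitrary in each detector. Precession, eccentricity, higher harmonics and unmodelled physics are therefore all allowed.

Let $V_F$ be the closure of the set of signals $Fh$ with $h$ supported in $I$. Let $P$ be the projector onto its orthogonal complement $V_F^\perp$. For a signal $g_0$, we define the *exclusion SNR*

$$
d=\inf_{h\in\mathcal S}\|g_0-Fh\|,\qquad\text{and also}\qquad d_0=\|Pg_0\|. \tag{3}
$$

Let $\Phi$ be the standard normal distribution function, and let $z_\alpha=\Phi^{-1}(1-\alpha)$.

**Theorem 1 (coverage and optimality).** *For each lens $F$, choose a unit vector $k\in V_F^\perp$ as any measurable function of $(1-P)x$. Reject $F$ when*

$$
\langle k,x\rangle>z_\alpha+\epsilon\|F^\dagger k\|. \tag{4}
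$$

*(a) For every true lens and every source in $\mathcal S$, the true lens is retained with probability at least $1-\alpha$.*

*(b) If the signal is $g_0$, any procedure with property (a) rejects $F$ with probability at most $\Phi(d-z_\alpha)$. When $d>0$, a suitable $k$ attains this value. Moreover, $d_0-\epsilon\|F\|\le d\le d_0$.*

*(c) Let $\hat g$ be a waveform estimated from $(1-P)x$, and take $k=P\hat g/\|P\hat g\|$. If $\|P(\hat g-g_0)\|\le e<d_0$, the rejection probability, given $(1-P)x$, is at least*

$$
\Phi\Big(\sqrt{d_0^2-e^2}-\epsilon\|F\|-z_\alpha\Big).
$$

The retained lenses form a confidence set. The largest modulation in this set, within any lens family, is an upper limit at level $1-\alpha$. The bound has the following properties.

1. **Waveform independence.** A waveform model may be used to choose $k$. A poor model lowers the power, at second order in its error, but cannot spoil the coverage. Alternatively, fix a subspace of $V_F^\perp$ of complex dimension $K$. Reject $F$ when the norm of the data in this subspace exceeds $\epsilon\|F\|$ plus the upper $\alpha$ quantile of the $\chi_{2K}$ distribution. This version uses no model at all.

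2. **Lens independence.** Any $F$ can be tested, including diffraction by an arbitrary mass distribution and the template of CM25. There is no trials factor, because coverage concerns only the true lens. Omitted images with total SNR at most $\epsilon'$ are covered by adding $\epsilon'$ to the threshold.

3. **Unknown arrival time.** If the position of $I$ is unknown, retain $F$ whenever some position retains it. The coverage is unchanged. With the optimal filters, the rejection probability is at least $1-\sum_I\Phi(z_\alpha-d_I)$, where $d_I$ is the exclusion SNR for the window $I$.

For a finite window, $P$ follows from linear least squares. If we assume nothing about the inspiral and require only that the source ends, $P$ has a closed form for a general lens.

**Theorem 2 (all-pass form).** *Let $I=\{j<T\}$, and let $\ln|F|$ be integrable, with Fourier series $\sum_na_nz^n$. Define, by boundary values from $|z|>1$,*

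$$
F_-=\exp\Big(a_0+2\sum_{n\ge1}a_{-n}z^{-n}\Big),\qquad U=F_-/F. \tag{5}
$$

*Then $|U|=1$ and $P=U^\dagger\,1_{j\ge T}\,U$. For a minimum-phase lens, $U=e^{-2i\arg F}$ up to a constant phase.*

Thus one applies a pure phase filter to the data and asks whether anything other than noise remains after $T$. The filtered data before $T$ may be used freely to choose $k$.

Theorem 1 also shows why detecting a lens is harder than bounding it. For $F=1$, the exclusion SNR is $\max(\|1_{I^c}g_0\|-\epsilon,0)$. Without a waveform model, a lens can therefore be detected only through the SNR that it moves out of the window. As we show next, a lens can be excluded even when both of its images fit inside the window.

## 4. Characterizing the two-image modulation

Consider two images with amplitude ratio $b\le1$ and delay $\Delta$. We choose the upper band edge so that $\Delta=m\delta$ for an integer $m$. Then

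$$
F=1+\beta z^m,\qquad |\beta|=b, \tag{6}
$$

and the phase of $\beta$ includes the Morse phase. The fringe visibility of $|F|$ equals $b$, as it does for the parameter $b$ of CM25. The case of a brighter second image follows by time reversal.

Take $I=\{T-Nm\le j<T\}$ with $N\ge1$, and let $J=\{T-Nm\le j<T+m\}$. We define the *folded data*

$$
(Yx)_p=\frac1{\sqrt S}\sum_{n=0}^{N}(-\beta)^n\,x_{T+p-nm},\qquad S=\sum_{n=0}^Nb^{2n},\qquad 0\le p<m. \tag{7}
$$

Up to normalization, these are the de-lensed data during one delay after the window closes.

The sensitivity depends on three properties of the signal $g_0$:

- $\rho=\|1_Jg_0\|$ is its SNR.
- $L=\delta\rho^{-2}\sum_{j\in J}(T-j)|g_{0,j}|^2$ is the time from its centroid to the end of the window.
- $\eta$ is the mean spectral power of $v_j=b^{(T-j)/m}1_J(j)\,g_{0,j}$ at the $m$ minima of $|F|$, divided by its mean over the band.

The average of $\eta$ over the phase of $\beta$ is 1. If the signal is shorter than $\Delta$, then $\eta=1$ at every phase.

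**Theorem 3 (two images).** *Let $0<b\le1$.*

*(a) The noise $Yn$ is standard white noise, and $\|YFh\|\le\epsilon$ for every $h\in\mathcal S$. Moreover,*

$$
d_0^2=\|Yg_0\|^2+\|1_{J^c}g_0\|^2. \tag{8}
$$

*(b) The folded signal satisfies $b^2\eta\|v\|^2/S\le\|Yg_0\|^2\le\eta\|v\|^2/S$. In particular,*

$$
\|Yg_0\|\ \ge\ \rho\,\sqrt{\eta/S}\;\,b^{\,1+L/\Delta}. \tag{9}
$$

*(c) For a suitable $k$, the test (4) rejects the lens with probability at least $\Phi(\|Yg_0\|-\epsilon-z_\alpha)$.*

Equation (9) has a simple reading. Undoing an absent echo creates copies of the signal with amplitudes $b,b^2,b^3,\dots$. About $1+L/\Delta$ steps are needed for a copy to leave the window, and the test detects that copy.

For images that do not overlap, the position of the source window drops out.

**Corollary.** *Let $g=Fh$, where $h$ has SNR at most $\epsilon$ outside some window of $m$ samples. Let $g_0$ be any sequence supported in a window of $m$ samples. Then*

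$$
\|g_0\|\,\frac{b}{\sqrt{1+b^2}}\le\|g-g_0\|+(1+b)\epsilon. \tag{10}
$$

## 5. The limit set by the ringdown

A louder signal stays above the noise for longer, so its window must close later. We now determine how much a higher SNR helps.

Let $g_0=\rho u$, where $\|u\|=1$. We assume that the whitened signal rings down at the rate $\gamma$:

$$
\|1_{j\ge t}\,u\|\le C\Lambda^{-t}\quad\text{for all integers }t,\qquad\Lambda=e^{\gamma\delta}. \tag{11}
$$

Fix $\epsilon>0$ and take $I=\{j<T\}$, where $T$ is the smallest integer with $C\rho\Lambda^{-T}\le\epsilon$. This is the earliest window end for which (11) guarantees $g_0\in\mathcal S$. The transform $\hat u(z)=\sum_ju_jz^j$ converges for $1<|z|<\Lambda$.

We allow any number of images on the sample grid, so that $F=\sum_{n=0}^mF_nz^n$. We assume that $F$ has no zero on $|z|=1$, and write $1/F=\sum_{n\in\mathbb Z}c_nz^n$ there.

**Theorem 4 (ringdown threshold).**

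*(a) Suppose that $F$ has no zero in $1\le|z|\le\Lambda$. Then $\kappa=\sum_n|c_n|\Lambda^n$ is finite. The source $h=F^{-1}g_0$ produces exactly the signal $g_0$, and $h/\rho$ obeys (11) with $C$ replaced by $\kappa C$. At every SNR,*

$$
d\le\epsilon\|F\|\max(\kappa-1,0).
$$

*(b) Suppose that $F(z_*)=0$ and $\hat u(z_*)\ne0$, where $|z_*|=e^{\sigma\delta}$ and $0<\sigma<\gamma$. Then there is a constant $A_1>0$ such that, for large $\rho$,*

$$
d\ge A_1\,\rho^{\,1-\sigma/\gamma}. \tag{12}
$$

*If $F$ has no zero in $1<|z|<|z_*|$, and its zeros on $|z|=|z_*|$ are simple, then also $d\le A_2\,\rho^{1-\sigma/\gamma}$ for a constant $A_2$.*

For two images with $b<1$, all zeros are simple and have $\sigma=\ln(1/b)/\Delta$. The threshold is therefore

$$
b_{\rm min}=e^{-\gamma\Delta}. \tag{13}
$$

Above $b_{\rm min}$, an absent lens is rejected with probability tending to one, unless $\hat u$ vanishes at all the zeros of $F$. Below $b_{\rm min}$, Theorem 1(b) keeps the power of every valid procedure away from one, however loud the event is. In that case $\kappa=1/(1-b/b_{\rm min})$, and the echoes created by undoing the lens decay faster than the ringdown itself.

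## 6. Implications for GW231123

### 6.1. A bound from the published residual limit

The residual test of Abac et al. (2026) reports an SNR of 19.58 for the best-fit waveform of GW231123. It places a 90% upper limit of 6.45 on the SNR of the remaining coherent signal. We use the best fit only as a reference vector in Eq. (10). It need not be physically correct, because the residual limit covers the whole difference from the true signal.

Suppose that the source and the best fit each have SNR at most $\epsilon$ outside some 0.2 s window. Take $\Delta\ge0.2$ s, with both images inside the data covered by the residual test. Choosing $g_0$ to be the best fit restricted to its window gives

$$
\sqrt{19.58^2-\epsilon^2}\;\frac{b}{\sqrt{1+b^2}}\le6.45+(2+b)\epsilon. \tag{14}
$$

Hence

$$
b<0.52\quad(\epsilon=1),\qquad b<0.35\quad(\epsilon=0).
$$

These values hold for every such source waveform and for either ordering of the images. They inherit the credibility and the wavelet prior of the published residual limit. They are lower than the 0.8 of CM25, but the credibility level and delay range differ, so the comparison is only indicative.

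### 6.2. Forecast for overlapping images

A redshifted remnant mass of $298\,M_\odot$ (Wang et al. 2025) and a spin of 0.7–0.9 give a fundamental damping time of 18–23 ms (Berti et al. 2006). We adopt $1/\gamma=20$ ms.

As representative inputs, we take $\rho=20$, a fixed window of 0.2 s, $L=70$ ms and $\epsilon=1$. We consider fringe phases with $\eta\ge1/2$. By Theorem 3, the optimal filter rejects a lens at 95% confidence at least half of the time when the right side of Eq. (9) exceeds 2.645. Table 1 lists the amplitudes at which this happens. Larger amplitudes also qualify, because the logarithm of this expression at $\eta=1/2$ is concave in $\ln b$ and the condition holds at $b=1$.

**Table 1.** Analytic forecast for the inputs stated above, rounded upward, and the threshold (13). These are not measurements.

| Delay $\Delta$ (ms) | 20 | 25 | 40 | 50 | 100 |
|---|---|---|---|---|---|
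| Amplitude excluded at $\rho=20$ | 0.76 | 0.71 | 0.59 | 0.54 | 0.40 |
| Threshold $e^{-\gamma\Delta}$ | 0.37 | 0.29 | 0.14 | 0.08 | 0.007 |

The second image of Liu et al. (2026), treated as a two-image lens, has $b\simeq0.52$ and $\Delta\simeq22$ ms. This is above the threshold $b_{\rm min}\simeq0.33$, so such a lens can in principle be refuted without a waveform model. The exclusion SNR grows only as $\rho^{0.41}$, however, and Eq. (9) does not guarantee a decisive test at the SNR of GW231123.

## 7. Conclusions and Future Prospects

In this work, we constructed an upper bound on micro-lensing that holds for any lens and for any source confined to a time window. Waveform systematics, which limited the bound of CM25, affect its sensitivity but not its coverage. Its optimal power cannot be exceeded by any method with the same guarantee. For a signal that rings down, the complex zeros of the amplification factor decide which lenses can be excluded. For two images the threshold is $b=e^{-\gamma\Delta}$, and a limit below it must use more information about the source.

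Our results assume Gaussian noise with a known spectrum. The tolerance $\epsilon$ must include the ringing caused by whitening and by the band edges. We have not evaluated the test on the strain of GW231123, so our only observational bound is the one for separated images in Section 6.1. Applying Eq. (7) to the public data would extend it to overlapping images. Theorem 2 allows the same test for long signals, with no model of the inspiral.

## Appendix A. Proof of Theorem 1

A vector $k$ lies in $V_F^\perp$ exactly when $F^\dagger k$ vanishes on $I$. For such a vector, the Cauchy–Schwarz inequality gives

$$
\sup_{h\in\mathcal S}\langle k,Fh\rangle=\sup_{h\in\mathcal S}\langle F^\dagger k,1_{I^c}h\rangle=\epsilon\|F^\dagger k\|. \tag{A1}
$$

**(a)** The noise components in $V_F$ and $V_F^\perp$ are independent. Given $(1-P)x$, the vector $k$ is fixed and $\langle k,n\rangle$ is standard normal. If $F$ is the true lens, Eqs. (4) and (A1) show that rejection requires $\langle k,n\rangle>z_\alpha$. This has probability $\alpha$.

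**(b)** Fix $h\in\mathcal S$. A procedure with property (a) rejects $F$ with probability at most $\alpha$ when the signal is $Fh$. By the Neyman–Pearson lemma, its rejection probability at $g_0$ is at most $\Phi(\|g_0-Fh\|-z_\alpha)$. Taking the infimum over $h$ gives the upper bound.

To attain it, let $\mathcal K$ be the closure of the convex set $F\mathcal S$, and let $g_*$ be the point of $\mathcal K$ nearest to $g_0$. Put $k=(g_0-g_*)/d$. Then $\langle k,g-g_*\rangle\le0$ for every $g\in\mathcal K$. Since $\mathcal K+V_F=\mathcal K$, this forces $k\in V_F^\perp$. By (A1), it also gives $\langle k,g_*\rangle=\epsilon\|F^\dagger k\|$. Hence

$$
\langle k,g_0\rangle=d+\epsilon\|F^\dagger k\|,
$$

and the test (4) rejects with probability $\Phi(d-z_\alpha)$.

Since $V_F\subset\mathcal K$, we have $d\le d_0$. For $h\in\mathcal S$,

$$
\|PFh\|=\|PF1_{I^c}h\|\le\epsilon\|F\|. \tag{A2}
$$

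Therefore $\|g_0-Fh\|\ge\|Pg_0-PFh\|\ge d_0-\epsilon\|F\|$. Equation (A2) and the triangle inequality also prove the coverage of the $\chi_{2K}$ version of the test.

**(c)** The vector $Pg_0$ lies within $e$ of the line spanned by $k$. Its inner product with $k$ is positive because $e<d_0$. Thus $\langle k,g_0\rangle\ge\sqrt{d_0^2-e^2}$. The claim follows from $\|F^\dagger k\|\le\|F\|$ and the conditional normality used in (a). ∎

## Appendix B. Proof of Theorem 2

The real part of the exponent in (5) is the Poisson integral of $\ln|F|$. Hence $F_-$ is a bounded outer function of $1/z$, with $|F_-|=|F|$ almost everywhere on the unit circle. Multiplication by $U$ is therefore unitary.

We use the theorem of Beurling (1949): multiplication by a bounded outer function maps the Hardy space $H^2$ onto a dense subspace of $H^2$. The sequences supported in $j<T$ form $z^{T-1}$ times the Hardy space in the variable $1/z$. Since $UFh=F_-h$, the space $UV_F$ consists of all sequences supported in $j<T$. The projector onto its complement is $1_{j\ge T}$, which proves the formula for $P$.

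A minimum-phase lens is a constant phase times $\exp(a_0+2\sum_{n\ge1}a_nz^n)$. Since $a_{-n}=\bar a_n$, the function $F_-$ then equals $\bar F$ up to a constant phase. ∎

## Appendix C. Proofs of Theorem 3 and the Corollary

**(a)** Different values of $p$ in (7) use disjoint samples, and each row of $Y$ has unit norm. Thus $YY^\dagger=1$ and $Yn$ is standard white noise. Inserting $(Fh)_j=h_j+\beta h_{j-m}$ makes the sum telescope:

$$
(YFh)_p=S^{-1/2}\Big[h_{T+p}-(-\beta)^{N+1}h_{T+p-(N+1)m}\Big]. \tag{C1}
$$

Both samples lie outside $I$, and they are distinct for different $p$. By the Cauchy–Schwarz inequality,

$$
\|YFh\|^2\le\frac{1+b^{2N+2}}{S}\,\epsilon^2\le\epsilon^2,
$$

where the last step uses $S\ge1+b^2$ and $b\le1$.

In each detector, $F$ maps the sequences supported in $I$ injectively into those supported in $J$. These spaces have dimensions $Nm$ and $(N+1)m$. By (C1), the $m$-dimensional range of $Y^\dagger$ is orthogonal to the image, so it is the whole complement within $J$. Hence $P=Y^\dagger Y+1_{J^c}$, which gives (8).

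**(b)** Write $-\beta=be^{i\psi}$. The definition of $v$ gives

$$
(Yg_0)_p=S^{-1/2}\,b^{p/m}q_p,\qquad q_p=\sum_{n=0}^Ne^{in\psi}v_{T+p-nm}.
$$

The minima of $|F|$ are at $z=e^{-i\theta_l}$, where $\theta_l=(\psi+2\pi l)/m$ and $0\le l<m$. At these points,

$$
\sum_jv_je^{-ij\theta_l}=\sum_{p=0}^{m-1}e^{-i(T+p)\theta_l}\,q_p .
$$

The discrete Parseval identity then gives

$$
\sum_p|q_p|^2=\frac1m\sum_l\Big|\sum_jv_je^{-ij\theta_l}\Big|^2=\eta\|v\|^2.
$$

Since $b\le b^{p/m}\le1$, the two-sided bound follows. Jensen's inequality, with weights $|g_{0,j}|^2/\rho^2$, gives

$$
\|v\|^2=\sum_{j\in J}|g_{0,j}|^2\,b^{2(T-j)/m}\ge\rho^2\,b^{2L/\Delta}.
$$

This proves (9).

**(c)** If $Yg_0\ne0$, take $k=Y^\dagger Yg_0/\|Yg_0\|$. Then $\langle k,g_0\rangle=\|Yg_0\|$. Part (a) and Eq. (A1) give $\epsilon\|F^\dagger k\|\le\epsilon$, and the claim follows. If $Yg_0=0$, any unit vector in the range of $Y^\dagger$ will do. ∎

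**Proof of the Corollary.** Use (8) with $N=1$, taking $I$ to be the window of the source. In each detector, $g_0$ has at most one nonzero sample in each residue class modulo $m$. That sample contributes to $d_0^2$ its squared modulus times one of

$$
\frac{b^2}{1+b^2},\qquad\frac1{1+b^2},\qquad1,
$$

according to whether it lies in $I$, in $J\setminus I$, or outside $J$. Thus $\|Pg_0\|\ge\|g_0\|\,b/\sqrt{1+b^2}$. Equation (A2) gives $\|Pg\|\le(1+b)\epsilon$, and the triangle inequality yields (10). ∎

## Appendix D. Proof of Theorem 4

The choice of $T$ implies that $\Lambda^T/\rho$ lies between two positive constants. The source $h=F^{-1}g_0$ is a sum of shifted copies of $g_0$, so (11) gives

$$
\|1_{j\ge t}h\|\le\rho\sum_n|c_n|\min\big(1,\,C\Lambda^{n-t}\big). \tag{D1}
$$

**(a)** The function $1/F$ is analytic in a neighbourhood of the closed annulus $1\le|z|\le\Lambda$. Its Laurent series converges absolutely on $|z|=\Lambda$, so $\kappa$ is finite. Equation (D1) gives $\|1_{j\ge t}h\|\le\kappa C\rho\Lambda^{-t}$, and in particular $\|1_{j\ge T}h\|\le\kappa\epsilon$.

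If $\kappa\le1$, then $h\in\mathcal S$ and $d=0$. Otherwise, divide the part of $h$ at $j\ge T$ by $\kappa$. This gives a source in $\mathcal S$ and changes $Fh$ by at most $(\kappa-1)\epsilon\|F\|$.

**(b)** Put $R=|z_*|$. In a detector where $\hat u(z_*)\ne0$, define

$$
\ell(x)=\sum_{j<T+m}x_jz_*^j,\qquad\|\ell\|=\frac{R^{T+m}}{\sqrt{R^2-1}}.
$$

If $h'$ is supported in $j<T$, then $Fh'$ is supported in $j<T+m$. All the sums converge absolutely, and

$$
\ell(Fh')=F(z_*)\sum_jh'_jz_*^j=0.
$$

Thus $\ell$ vanishes on $V_F$, and $d_0\ge|\ell(g_0)|/\|\ell\|$. As $\rho\to\infty$, we have $\ell(g_0)/\rho\to\hat u(z_*)\ne0$. Also, $R^{-T}=(\Lambda^{-T})^{\sigma/\gamma}$ lies between constant multiples of $\rho^{-\sigma/\gamma}$. Together with $d\ge d_0-\epsilon\|F\|$, this proves (12).

Under the additional hypothesis, the partial fraction expansion of $1/F$ gives $|c_n|=O(R^{-n})$ for $n\ge0$, and $\sum_{n<0}|c_n|<\infty$. Set $t=T$ in (D1) and split the sum into three ranges:

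- The terms with $n<0$ sum to $O(\Lambda^{-T})$.
- The terms with $0\le n\le T$ sum to $O\big(\Lambda^{-T}\sum_{n=0}^{T}(\Lambda/R)^n\big)=O(R^{-T})$, because $R<\Lambda$.
- The terms with $n>T$ sum to $O(R^{-T})$.

The truncated source $1_{j<T}h$ lies in $\mathcal S$. Therefore

$$
d\le\|F\|\,\|1_{j\ge T}h\|=O(\rho R^{-T})=O(\rho^{1-\sigma/\gamma}).\qquad ∎
$$
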